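# Regret-Optimal Reinforcement Learning without a Q-Table

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online reinforcement learning with $S$ states, $A$ actions and $K$ episodes of length $H$, for a learner that cannot afford one number per state-action pair. We show that $O(SH)$ words of space suffice for regret $\widetilde O(\sqrt{H^4SAK})$. This space is optimal up to a logarithmic factor, even among algorithms that only achieve sublinear regret. For $A\ge H$, we then give an algorithm with $\widetilde O(SH^2)$ bits of space and regret
$$\widetilde O\big(\sqrt{H^3SAK}+SAH^8\big),$$
which is minimax optimal up to logarithmic factors for large $K$. Previous algorithms with either rate store at least $SAH$ numbers.

## 1 Introduction

In episodic reinforcement learning, a learner interacts with an unknown Markov decision process (MDP) for $K$ episodes of $H$ steps. At each step it sees one of $S$ states and picks one of $A$ actions, which yields a reward and a random next state. Its *regret* is the total amount by which the values of its policies fall short of the optimal value. For large $K$, the minimax regret is $\widetilde\Theta(\sqrt{H^3SAK})$ (Azar et al., 2017; Domingues et al., 2021).

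The first algorithms to attain this rate stored a transition model, which takes $S^2AH$ numbers. A line of work starting with Jin et al. (2018) reduced the space to $O(SAH)$, the size of a table of $Q$-values (Zhang et al., 2020; Li et al., 2021). To our knowledge, no algorithm with $\sqrt K$ regret has gone below this. The table is how these algorithms remember which actions have been tried and found to be poor. Yet the object being learned, a policy, consists of only $SH$ actions. Does optimal exploration need the table?

The question matters when actions far outnumber states. For example, a recommender may distinguish a few hundred session states while choosing among millions of items. Its policy is tiny and its $Q$-table is not. We show that the table is unnecessary: space polylogarithmic in $A$ is enough.

**Our techniques.** For each state and step we keep a single upper bound $U$ on the optimal value. To lower it by $g$, we *sweep* through the actions. Each action is played until it is shown to be worth at most $U-g$, and is then forgotten. Rescanning arms against one stored bound is the method of Liau et al. (2018) for constant-space bandits. In an MDP, however, the worth of an action keeps falling as the bounds at later steps fall, so a few scans do not suffice.

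We therefore abandon sweeps that take too long, shrinking $g$ after each such failure and enlarging it after each success. A failed sweep contains many visits, so we can charge its cost to the overestimation accumulated during those visits. This leaves $\widetilde O(H)$ sweeps per state and step on average, and gives our first result.

**Theorem 1.1.** *There is an algorithm that, without knowing $K$, uses $O(SH)$ words of space and with probability $1-\delta$ has regret $\widetilde O(\sqrt{H^4SAK})$.*

This matches the leading term of the bound for Bernstein $Q$-learning (Jin et al., 2018), in a factor $A$ less space. It exceeds the minimax rate by $\sqrt H$ because every sweep measures every action from scratch.

To avoid this, we remember the past values of $U$. Each successful sweep proves an inequality about all $A$ actions at once. A new inequality can often be deduced from an old one by testing their difference, which has small variance. We tighten each inequality by a random amount, so that the total cost of measuring an action afresh is that of only polylogarithmically many measurements.

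**Theorem 1.2.** *For $A\ge H$, there is an algorithm that, without knowing $K$, uses $\widetilde O(SH^2)$ bits of space and with probability $1-\delta$ has regret $\widetilde O(\sqrt{H^3SAK}+SAH^8)$.*

When $A<H$, a $Q$-table already has fewer than $SH^2$ entries. We also show that sublinear regret requires $\Omega(SH\log A)$ bits. Up to logarithmic factors, the space is therefore optimal in Theorem 1.1 and within a factor $H$ of optimal in Theorem 1.2.

Section 2 discusses earlier work, and Section 3 sets up the problem. Sections 4 and 5 prove the two theorems for known $K$, and Section 6 removes that assumption. The lower bound is in Appendix A.

## 2 Related Works

Azar et al. (2017) attained the minimax regret with a model-based method. Its lower-order terms and logarithmic factors were later sharpened by Zhang et al. (2024) and Zamir et al. (2026). Strehl et al. (2006) proposed to define model-free learning by its space usage. With $O(SAH)$ space, Jin et al. (2018) obtained the leading term $\widetilde O(\sqrt{H^4SAK})$, and Zhang et al. (2020) obtained the minimax leading term. Li et al. (2021) reduced the additive term to $\widetilde O(SAH^6)$, and Zhang, Zheng and Xue (2025) did so with few policy switches. All of these algorithms keep statistics for every state, action and step.

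Much smaller space is known to suffice when there are no transitions. Liau et al. (2018) obtained near-optimal regret for stochastic bandits in $O(1)$ words. Bounded arm memory was studied further by Chaudhuri and Kalyanakrishnan (2020), Assadi and Wang (2020) and Agarwal et al. (2022). For experts and bandits against an oblivious adversary, see Peng and Rubinstein (2023), Braverman et al. (2026) and Xing et al. (2026). These guarantees cannot be applied at each state of an MDP, because the returns seen at a state are neither stationary nor independent of the learner's earlier choices.

We also use several known ideas:

- Attempted decreases of an optimistic value, which may succeed or fail, appear in Delayed $Q$-learning (Strehl et al., 2006).
- Allowing the error to grow by a $1/H$ fraction per step is due to Jin et al. (2018). Summing variances along an episode follows Azar et al. (2017).
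- Low-variance estimation of differences of value functions is used by Sidford et al. (2018) and Zhang et al. (2020). They store a reference estimate for each action, which we cannot do.
- Our random tightening resembles the perturbations of Kalai and Vempala (2005).
- Our union bound over short histories is a description-length argument, as in Dwork et al. (2015) and Zhang et al. (2024). We store the random bits with the generator of Nisan (1992), as Indyk (2006) does in streaming.

## 3 Preliminary

**Notations.** Let $[n]=\{1,\dots,n\}$ and $N=SH$. Given $\delta\in(0,1)$, let $L$ be the least power of two above $C_0\ln(2SAHK/\delta)$, where $C_0$ is a large absolute constant. The notation $\widetilde O$ hides powers of $L$. The relation $\lesssim$ hides absolute constants that do not depend on $C_0$. In particular, $X\lesssim Y+X/L$ implies $X\lesssim Y$ for $X,Y\ge0$.

A word has $O(L)$ bits. We round rewards down to multiples of $2^{-L}$, which changes the regret by at most $1$. Our space bounds include all stored randomness.

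### 3.1 Problem Formulations

**Definition 3.1.** A *node* is a pair $x=(s,h)\in[S]\times[H]$, and $h$ is its *layer*. Layer $H+1$ consists of one terminal node. Playing $a\in[A]$ at $x$ produces an *outcome* $\xi=(R,x')$, drawn afresh from an unknown law $P_{x,a}$. Here $R\in[0,1]$ is the reward and $x'$ lies in the next layer. We write $\mathbb E_{x,a}$ for expectation under $P_{x,a}$.

A policy $\pi$ assigns an action to each node. Let $V^\pi(x)$ be its expected total reward from $x$, and let $V^*=\max_\pi V^\pi$.

**Definition 3.2.** In episode $k$, the learner follows a policy $\pi_k$ and visits nodes $x_{k,1},\dots,x_{k,H}$. The initial node may depend arbitrarily on earlier episodes. The *regret* is
$$\mathrm{Reg}=\sum_{k=1}^K\big(V^*-V^{\pi_k}\big)(x_{k,1}).$$

### 3.2 Concentration Inequalities

For an adapted sequence, $\mathbb E_t$ denotes expectation given everything before its $t$-th term is drawn.

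**Fact 3.3.** *Let $X_t\in[0,1]$ be adapted and let $\tau>0$. Each of the following holds for all $n$ simultaneously with probability at least $1-e^{-\tau}$:*
$$\sum_{t\le n}X_t\le2\sum_{t\le n}\mathbb E_tX_t+\tau,\qquad \sum_{t\le n}\mathbb E_tX_t\le2\sum_{t\le n}X_t+2\tau .$$

This follows from Ville's inequality, since $\mathbb E_te^{X_t}\le e^{2\mathbb E_tX_t}$ and $\mathbb E_te^{-X_t}\le e^{-\mathbb E_tX_t/2}$.

**Fact 3.4.** *Let $D_t\in[-5,5]$ be adapted. With probability at least $1-e^{-L/50}$, for all $n\le K$,*
$$\Big|\sum_{t\le n}(D_t-\mathbb E_tD_t)\Big|\le\sqrt{L\sum_{t\le n}D_t^2}+L,\qquad \sum_{t\le n}D_t^2\le2\sum_{t\le n}\mathbb E_tD_t^2+L .$$

*Proof.* Let $\tau=L/25$. We have $e^{z-z^2}\le1+z$ for $|z|\le1/2$. Hence $\exp\sum_t(\eta D_t-\eta\mathbb E_tD_t-\eta^2D_t^2)$ is a supermartingale when $|\eta|\le1/10$.

Apply Ville's inequality for each $\eta=\pm2^{-j}/10$ with $0\le j\le L$. This bounds the deviation by $|\eta|\sum D_t^2+\tau/|\eta|$. The first claim follows by taking the largest such $|\eta|$ with $\eta^2\sum D_t^2\le\tau$. The second claim is Fact 3.3 for $D_t^2/25$. The total failure probability is at most $(2L+3)e^{-\tau}$. ∎

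## 4 ValueSweep with known $K$

We begin with an algorithm that keeps $O(1)$ words per node.

**Theorem 4.1.** *For known $K$, there is a deterministic algorithm that uses $O(SH)$ words and with probability $1-\delta$ has regret $O(L^5\sqrt{H^4SAK})$.*

In the algorithms and proofs of Sections 4 and 5, **rewards are divided by $H$**, so all values lie in $[0,1]$. We describe the algorithm in a general form that serves both sections.

The parameters are $\lambda$ and $b$, where $1/\lambda$ is an integer in $[4L,K]$ and $L\le b\le B:=L/\lambda$. Let $g_{\min}=\lambda/H$. The allowed *steps* are the numbers $2^j(1+j'/L)g_{\min}\le1/L$ with integers $j\ge0$ and $0\le j'<L$. There are at most $L^2$ steps, consecutive steps have ratio at most $1+1/L$, and the largest satisfies $g_{\max}\ge1/(2L)$.

Each node $x$ holds a value $U(x)$, and $U_k$ denotes these values at the start of episode $k$. The visits to $x$ are divided into *sweeps*. A sweep has a step $g$ and a *target* $v=U(x)-g$, and it runs *trials* of the actions $1,2,\dots,A$ in order. Each trial has a *level* $\ell\in\{0,\dots,L\}$. The *score* of an outcome in episode $k$ is
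$$F^k(R,x')=y-v+\ell\big(g+\lambda(y-v)^2\big),\qquad y=R+U_k(x').\tag{1}$$
Each trial also has a list of *references*. These are functions of the outcome, and the list always includes the zero function. For Theorem 4.1, all levels are $0$ and there are no other references.

> **Algorithm 1: ValueSweep$(\lambda,b)$**
>
> Set $U(x)=(H-h+1)/H$ on each layer $h\le H+1$. Open a sweep with step $g_{\max}$ at every nonterminal node.
>
> On a visit to $x$, where the open sweep has step $g$ and is trying action $a$:
>
> 1. Play $a$, observe $\xi$, and compute its score $F$.
> 2. For each reference $f$, put $D=f(\xi)-F$ and update the sums $\sum D$ and $\sum D^2$ over this trial. Set the trial's *charge* to $c=\min\{B,\lfloor\sqrt{L\sum F^2}\rfloor\}$.
> 3. If $\sum D>\sqrt{L\sum D^2}+L$ for some reference, the trial *passes* and the sweep moves to the next action.
> 4. If all $A$ trials have passed, the sweep *succeeds*. Set $U(x)\leftarrow\max\{v,0\}$. Open a new sweep with the next larger step, or with $g_{\max}$ if $g=g_{\max}$.
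> 5. Otherwise, let $n$ be the number of visits in this sweep and $C$ the total charge of its trials so far. If $g>g_{\min}$ and $gn\ge Ab+C$, the sweep *fails*. In that case, open a new sweep with the next smaller step.

A node is visited at most once per episode, and its data change only at a visit. So the actions under trial at the start of episode $k$ form the policy $\pi_k$, and the value read at $x'$ is indeed $U_k(x')$.

The values $U_k$ never increase. Since $y-v\in[-1,2]$ and $L\lambda\le1/4$, the score lies in $[-1,4]$ and increases with $y$. Hence $F^k$ is pointwise nonincreasing in $k$. Also, because $(\ell g)^2\le Lg\le g/\lambda$,
$$F^2\lesssim(y-v)^2+g/\lambda .\tag{2}$$
No sweep fails before its last visit, so every sweep satisfies
$$gn\le Ab+C+1+g_{\min}n .\tag{3}$$

Number the sweeps at a node by $i=1,2,\dots$. Let $\alpha_1=1$, and let $\alpha_{i+1}$ be the episode after the one in which sweep $i$ ends. Write $g_i$ and $v_i$ for the step and target of sweep $i$, and put
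$$u_i=U_{\alpha_i}(x),\qquad e_i=u_i-V^*(x).$$
If the trial of $a$ passed in a finished sweep $i$, its score function $F^{\alpha_{i+1}}$ is called its *certificate*.

The lemmas of this section allow any levels fixed before the run. They also allow any additional references that are certificates of earlier trials of the same pair $(x,a)$. They apply to the first $K'$ episodes, for every $K'\le K$.

Let $R_{k,h}$ be the reward at step $h$ of episode $k$, and define the *surplus*
$$\Delta_{k,h}=U_k(x_{k,h})-R_{k,h}-U_k(x_{k,h+1}).$$
Call $U$ *feasible* if $U(x)\ge\mathbb E_{x,a}[R+U(x')]$ for all $x$ and $a$.

**Definition 4.2.** Let $\mathcal E$ be the event that the following hold.

1. The bounds of Fact 3.4 hold for every trial and each of its references.
2. For all $h$ and $K'\le K$, we have $\sum_{k\le K'}\big(\sum_{h'\ge h}R_{k,h'}-V^{\pi_k}(x_{k,h})\big)\le\sqrt{KL}$.
3. $\sum_k\mathbf 1[U_k\text{ is feasible}]\sum_h\Delta_{k,h}^2\le2K+HL$.

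**Lemma 4.3.** $\Pr[\mathcal E]\ge1-\delta/2$.

*Proof.* A trial and a reference are specified by a node, an action and at most two sweep indices. So item 1 follows from a union bound over $NAK(K+1)$ choices. Item 2 follows from Azuma's inequality.

For item 3, suppose $U_k$ is feasible, and let $X_h=1-U_k(x_{k,h})-\sum_{h'<h}R_{k,h'}\in[0,1]$. Then $X_{h+1}-X_h=\Delta_{k,h}$ has nonnegative conditional mean. Hence, given the earlier episodes,
$$\mathbb E\sum_h\Delta_{k,h}^2\le\sum_h\mathbb E[X_{h+1}^2-X_h^2]\le1.$$
Each episode contributes at most $H$ to item 3, so Fact 3.3 applies after dividing by $H$. ∎

**Lemma 4.4.** *On $\mathcal E$, every certificate $f$ of $(x,a)$ has $\mathbb E_{x,a}f\le0$. Every $U_k$ is feasible, so $U_k\ge V^*$. Every successful sweep sets $U(x)$ exactly to its target.*

*Proof.* We prove the first claim by induction on the sweep. Suppose a trial in sweep $i$ passes by a reference $f$, so that $\mathbb E_{x,a}f\le0$. Item 1 of $\mathcal E$ gives $\sum_t\mathbb E_tD_t>0$. Hence $\mathbb E_{x,a}F^k<\mathbb E_{x,a}f\le0$ for some episode $k$ of the trial. By monotonicity, $\mathbb E_{x,a}F^{\alpha_{i+1}}\le0$.

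If sweep $i$ succeeds, then (1) gives $0\le\mathbb E_{x,a}[R+U_{\alpha_{i+1}}(x')]\le v_i$ for all $a$. So the new value is $v_i$, and it satisfies the constraints at $x$. Later decreases in the next layer preserve these constraints, and $U_1$ is feasible. Finally, feasibility implies $U_k\ge V^*$ by backward induction on the layer. ∎

Let $m$ be the total number of sweeps, including the $N$ unfinished ones. Let $C_{\rm tot}$ be the total charge of all trials. Define the total overestimation
$$\Phi=\sum_{k,h}(U_k-V^*)(x_{k,h}),$$
and let $\Phi_x$ be the part due to visits to $x$.

**Lemma 4.5.** *On $\mathcal E$,*
$$\mathrm{Reg}+\Phi/H\lesssim L\,(Abm+C_{\rm tot}+\lambda K)+\sqrt{KL}.$$

*Proof.* Consider a trial with $n$ visits and charge $c$. It had not passed by the zero reference after $n-1$ visits. Therefore
$$-\sum F\le\sqrt{L\textstyle\sum F^2}+L+1\le c+\lambda\sum F^2+L+2.$$
The second step holds because $\sqrt{L\sum F^2}>B$ implies $\sqrt{L\sum F^2}<\lambda\sum F^2$.

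At each visit, $y-v=g-\Delta$, so $\Delta=g-F+\ell(g+\lambda(g-\Delta)^2)$. Together with (2), this gives
$$\sum\Delta\lesssim c+L+Lgn+L\lambda\sum\Delta^2 .$$
The right side is nonnegative. So the total surplus in any set of layers is bounded by the sum of the right side over all trials. We evaluate that sum using (3), item 3 of $\mathcal E$, and the relations $b\ge L$, $m\ge H$ and $g_{\min}KH=\lambda K$. For every $h$, we obtain
$$\sum_k\sum_{h'\ge h}\Delta_{k,h'}\lesssim L\,(Abm+C_{\rm tot}+\lambda K).$$

The inner sum telescopes to $U_k(x_{k,h})-\sum_{h'\ge h}R_{k,h'}$. By item 2 of $\mathcal E$, adding $\sqrt{KL}$ gives a bound on $\sum_k(U_k-V^{\pi_k})(x_{k,h})$. Since $V^{\pi_k}\le V^*\le U_k$, this bounds the part of $\Phi$ in layer $h$. For $h=1$ it also bounds the regret. ∎

**Lemma 4.6.** *On $\mathcal E$, take any initial segment of the finished sweeps at $x$. All but $O(L^2)$ of them form disjoint pairs $(i',i)$, where $i'$ fails, $i$ succeeds, $g_{i'}>g_i$, and*
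$$\sum_{\text{pairs}}\frac{e_i}{g_i}\le\frac{2\Phi_x}{Ab}.\tag{4}$$
*Consequently, for every $\theta\ge L$,*
$$m\lesssim N\theta L+\frac{\Phi}{\theta Ab}.\tag{5}$$

*Proof.* The step performs a walk on the ordered list of allowed steps, starting at the top. Crossings of each edge alternate in direction, and the first is downward. Pair each upward crossing with the preceding downward crossing of the same edge. This leaves at most one failure per edge. It also leaves the successes with step $g_{\max}$, of which there are at most $1/g_{\max}\le2L$.

In a pair, sweep $i'$ failed, so it had at least $Ab/g_{i'}\ge Ab/(2g_i)$ visits. Each of them contributes $e_{i'}\ge e_i$ to $\Phi_x$. This proves (4).

By (4), at most $2\Phi_x/(\theta Ab)$ pairs have $e_i\ge\theta g_i$. In every other pair, the success multiplies $U(x)-V^*(x)$ by at most $1-1/\theta$. By Lemma 4.4, every success has $e_i\ge g_i\ge g_{\min}$. So there are at most $1+\theta\ln(1/g_{\min})\lesssim\theta L$ such pairs. Summing over $x$ gives (5). ∎

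*Proof of Theorem 4.1.* Let $1/\lambda=\lceil\sqrt{K/(NAH)}\rceil$. If $1/\lambda<4L$, then any fixed policy has regret at most $K\le4L\sqrt{NAHK}$.

Otherwise, run Algorithm 1 with $b=B$, all levels $0$, and only the zero reference. Then $C_{\rm tot}\le ABm$. On $\mathcal E$, Lemma 4.5 and (5) with $\theta=HL^2$ give
$$\mathrm{Reg}+\frac\Phi H\lesssim NAHBL^4+\frac{\Phi}{HL}+L\lambda K+\sqrt{KL}.$$
Absorbing $\Phi/(HL)$ into the left side yields $\mathrm{Reg}\lesssim L^5\sqrt{NAHK}$. Multiplying by $H$ gives the stated regret.

Each node stores $O(1)$ rational numbers. Their magnitudes and their common denominator are at most $2^{O(L)}$, and the test in line 3 can be decided by squaring. So $O(1)$ words per node suffice for exact arithmetic. ∎

## 5 Improved Algorithm for ValueSweep

The preceding proof allows each trial a charge of $B$. We now reduce the average charge to $\widetilde O(B/H)$, which removes the extra factor $\sqrt H$.

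**Theorem 5.1.** *For known $K$ and $A\ge H$, there is an algorithm that uses $O(SH^2L^9)$ bits and with probability $1-\delta$ has regret*
$$O\big(L^{12}\sqrt{H^3SAK}+L^{10}SAH^8\big).$$

Set
$$1/\lambda=\big\lceil\sqrt{K/(NA)}\big\rceil,\qquad b=B/H,\qquad M=NHL^7,\qquad\zeta=(HL)^{-3}.$$
If $\lambda>(HL)^{-5}$, then $K<SAH^{11}L^{10}$, and Theorem 4.1 already gives the result. We therefore assume $\lambda\le(HL)^{-5}$.

We use the following generator to store the levels.

**Fact 5.2** (Nisan, 1992). *For all $n\ge2$, $w\ge1$ and $\varepsilon>0$, there is a generator that maps $O((w+\log(n/\varepsilon))\log n)$ uniform bits to $n$ bits with the following properties. Its output changes the acceptance probability of any width-$2^w$ branching program that reads the $n$ bits once, in order, by at most $\varepsilon$ compared with uniform bits. Each output bit is computable in space linear in the seed length.*

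> **Algorithm 2: ValueSweep with a journal**
>
> Run Algorithm 1 with the following choices.
>
> 1. **Levels.** Assign $L$ bits to each triple $(x,a,i)$ with $i\le K$, in lexicographic order. Generate them by Fact 5.2 with $w=O(ML)$ and $\varepsilon=e^{-2ML}$. The level $\ell(x,a,i)$ of the trial of $a$ in sweep $i$ at $x$ is the number of leading ones among its $L$ bits.
> 2. **Journal.** When a sweep ends, record its node, its last episode, its step, and the number of trials that passed.
> 3. **References.** A trial of $(x,a)$ uses the zero function and all certificates of earlier trials of $(x,a)$.
> 4. **Overflow.** If the journal has more than $M$ entries after an episode, play action $1$ from then on.

The journal determines every past $U_k$ and every past target. Any certificate can therefore be evaluated from the journal and the seed. The journal never exceeds $M+H\le2M$ entries, and the open trials have at most $N+2M$ references in total. These take $O(M)$ words. The seed takes $O(ML^2)$ bits, which gives the claimed space.

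We analyze the episodes up to and including the one in which the journal overflows, or all $K$ episodes if it never does. At the end we show that overflow does not occur. The first lemma says that a good reference makes a trial cheap.

**Lemma 5.3.** *Assume $\mathcal E$. Consider a trial of $(x,a)$ in sweep $i$, let $f=F^{\alpha_i}$, and let $f'$ be one of its references. Suppose that*
$$\mathbb E_{x,a}(f'-f)\ge\mu>0,\qquad\mathbb E_{x,a}(f'-f)^2\le\beta,\qquad\mathbb E_{x,a}f^2\le\beta_0 .$$
*Then the charge satisfies $c\lesssim L\sqrt{(1+\beta/\mu)(1+\beta_0/\mu)}$.*

*Proof.* Let the trial have $n$ visits, with outcomes $\xi_t$ and scores $F_t$. All sums below range over $t<n$. By monotonicity, $d_t=f(\xi_t)-F_t$ lies in $[0,5]$. The test for $f'$ uses $D_t=(f'-f)(\xi_t)+d_t$, so
$$\Gamma:=\sum\mathbb E_tD_t\ge(n-1)\mu+\sum\mathbb E_td_t .$$
Since $d_t^2\le5d_t$, it follows that
$$\sum\mathbb E_tD_t^2\lesssim(1+\beta/\mu)\Gamma,\qquad\sum\mathbb E_tF_t^2\lesssim(1+\beta_0/\mu)\Gamma .$$
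The trial had not passed after $n-1$ visits. By item 1 of $\mathcal E$,
$$\Gamma\le2\sqrt{L\textstyle\sum D_t^2}+2L\lesssim\sqrt{L(1+\beta/\mu)\Gamma}+L .$$
Thus $\Gamma\lesssim L(1+\beta/\mu)$. Item 1 for the zero reference now gives $\sum F_t^2\lesssim L(1+\beta/\mu)(1+\beta_0/\mu)$. The last visit adds at most $16$, and the claim follows from the definition of $c$. ∎

Call a finished sweep *early* if $e_i>\zeta$. The early sweeps at a node form an initial segment. Call a finished sweep *regular* if some previous sweep at the same node was successful and not early. Consecutive failures strictly decrease the step, so at most $L^2+1$ sweeps per node are neither early nor regular.

The *anchor* $p(i)$ of a regular sweep $i$ is the last successful sweep before it at the same node. An anchor is never early, and it provides a certificate for every action. On $\mathcal E$,
$$v_{p(i)}=u_i,\qquad g_{p(i)}\le e_{p(i)}\le\zeta,\qquad g_i\le(1+1/L)g_{p(i)}\le2\zeta .\tag{6}$$
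If two regular sweeps $i<i'$ have the same step, then sweeps $i,\dots,i'-1$ cannot all have failed. Hence
$$p(i)<i\le p(i')<i' .\tag{7}$$

**Definition 5.4.** Fix $(x,a)$, and abbreviate $\ell_i=\ell(x,a,i)$. Let $k_0=\alpha_j$, where $j$ is the first sweep at $x$ that is not early. For a regular sweep $i$, put
$$\gamma_i=u_i-\mathbb E_{x,a}[R+U_{\alpha_i}(x')],\qquad\sigma^2=\mathbb E_{x,a}\big(R+U_{k_0}(x')-V^*(x)\big)^2 .$$
The sweep is *tight* for $a$ if $\gamma_i\le10L\zeta$. In that case its *class* is $(g_i,z_i)$, where
$$z_i=\big\lfloor\gamma_i/(g_i+\lambda\sigma^2)\big\rfloor.$$
It is *covered* for $a$ if some tight sweep $i'\le i$ of the same class has $\ell_{p(i')}\ge\ell_i+5$.

These definitions apply even if sweep $i$ ended before reaching $a$. On $\mathcal E$ we have $0\le\gamma_i\le1$, so $0\le z_i\le HK$. Tightness, classes and anchors are determined by the MDP and the journal alone.

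**Lemma 5.5.** *Assume $\mathcal E$, and consider the trial of $a$ in a regular sweep $i$. If the sweep is not tight for $a$, or is covered for $a$, then $c\lesssim b$. Otherwise, $c\lesssim b+BL/(z_i+L)$.*

*Proof.* Write $\mathbb E=\mathbb E_{x,a}$, $g=g_i$ and $Z=R+U_{\alpha_i}(x')-v_i$. Then
$$f:=F^{\alpha_i}=Z+\ell_i(g+\lambda Z^2),\qquad\mathbb EZ=g-\gamma_i .$$

*Sweeps that are not tight.* By (6) and $\lambda\le\zeta$, we have $-\mathbb Ef\ge\gamma_i-g-L(g+4\lambda)\ge L\zeta$. Lemma 5.3 with $f'=0$ and $\beta=\beta_0=16$ gives $c\lesssim1/\zeta\le b$.

*Tight sweeps.* Let $W=g+\lambda\sigma^2$ and $Z_0=R+U_{k_0}(x')-V^*(x)$. Feasibility and tightness give
$$\mathbb E[R+U_{k_0}(x')]\le V^*(x)+\zeta,\qquad\mathbb E[R+U_{\alpha_i}(x')]\ge V^*(x)-10L\zeta .$$
Since $U_k$ is monotone in $k$,
$$\mathbb E|U_k(x')-U_{k_0}(x')|\le11L\zeta\qquad\text{for }k_0\le k\le\alpha_i .\tag{8}$$
Also $|v_i-V^*(x)|\le2\zeta$. Hence $\mathbb E|Z-Z_0|\le13L\zeta$ and $|\mathbb EZ^2-\sigma^2|\le52L\zeta$. Our parameters satisfy $L\lambda\cdot52L\zeta\le g_{\min}/2\le W/2$ and $L\zeta\le1/H\le W/\lambda$. Using (2), we get
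$$\mathbb Ef\le-\gamma_i+(\ell_i+\tfrac32)W,\qquad\mathbb Ef^2\lesssim W/\lambda .\tag{9}$$

If $z_i\ge4L$, then $-\mathbb Ef\ge z_iW/2$, and Lemma 5.3 with $f'=0$ gives $c\lesssim L+B/z_i$. If $z_i<4L$, we use $c\le B$. In both cases, $c\lesssim b+BL/(z_i+L)$.

*Covered sweeps.* Let $i'$ be as in Definition 5.4, and let $p=p(i')$. The certificate of $a$ from sweep $p$ is a reference of our trial. It equals
$$f'=Z'+\ell_p(g_p+\lambda Z'^2),\qquad Z'=R+U_{\alpha_{p+1}}(x')-v_p .$$
We have $k_0\le\alpha_{p+1}\le\alpha_{i'}\le\alpha_i$ and $v_p=u_{i'}$. Therefore $\mathbb EZ'\ge-\gamma_{i'}$, and (8) gives $\mathbb E|Z'-Z_0|\le13L\zeta$. By (6), $\ell_pg_p\ge\ell_pg-g$. Arguing as for (9),
$$\mathbb Ef'\ge-\gamma_{i'}+(\ell_p-\tfrac32)W .$$
Sweeps in the same class have $|\gamma_i-\gamma_{i'}|\le W$. Hence
$$\mathbb E(f'-f)\ge(\ell_p-\ell_i-4)W\ge W .$$
Moreover, $|f'-f|\le|Z'-Z|+L(2\zeta+4\lambda)$, so $\mathbb E(f'-f)^2\lesssim L\zeta$. Lemma 5.3 with $\mu=W\ge\lambda/H$ now gives
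$$c\lesssim L\sqrt{\Big(1+\frac{HL\zeta}{\lambda}\Big)\frac1\lambda}=B\sqrt{\lambda+HL\zeta}\lesssim\frac BH=b .\qquad∎$$

It remains to count the tight sweeps that are not covered. Define
$$X=\sum_{x,a}\ \sum_{\substack{i\text{ tight and}\\ \text{not covered for }a}}\frac{L}{z_i+L}.$$
The levels influence the trajectory, and hence the classes. We handle this dependence by proving a bound for all journals at once.

**Lemma 5.6.** *With probability at least $1-\delta/2$ over the seed, $X\lesssim NAL^5+ML^3$ simultaneously for every journal that can arise on $\mathcal E$.*

*Proof.* Consider all journals that can arise on $\mathcal E$ under any seed, and fix one. Then $X$ is a function of the levels alone. Suppose first that the bits are independent and uniform, so that $\Pr[\ell\ge j]=2^{-j}$ for $0\le j\le L$.

Fix a step $g$, and reveal the levels in lexicographic order. Consider a sweep $i$ with step $g$ that is tight for $a$. Let $\Lambda$ be the largest anchor level among the previous members of its class, or $0$ if there are none. By (7), $\Lambda$ is known before $\ell_{p(i)}$ is revealed, and different sweeps with step $g$ have different anchors. Call $i$ a *record* if $\ell_{p(i)}>\Lambda$.

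Let $r_i$ be the conditional probability that $i$ is a record, just before $\ell_{p(i)}$ is revealed. Then $r_i=2^{-\Lambda-1}$ if $\Lambda<L$. Let $q_i$ be the conditional probability that $i$ is not covered, just before $\ell_i$ is revealed. That event requires $\ell_i\ge\Lambda-4$, so
$$q_i\le16\cdot2^{-\Lambda}\le32r_i+16\cdot2^{-L}.$$

Give the sweep the weight $\omega_i=L/(z_i+L)\le1$. The sums below range over all $(x,a)$ and all tight sweeps with step $g$. They have at most $NAK\le2^L$ terms. Apply the first part of Fact 3.3 to the uncovered sweeps and the second part to the records, with $\tau=3ML$. Except with probability $2e^{-3ML}$,
$$\sum\omega_i\mathbf 1[i\text{ not covered}]\lesssim\sum\omega_ir_i+ML\lesssim\sum\omega_i\mathbf 1[i\text{ is a record}]+ML .$$
Each class has at most $L$ records. So the last sum is at most $NAL\sum_{z=0}^{HK}L/(z+L)\lesssim NAL^3$. Summing over the at most $L^2$ steps gives $X\lesssim NAL^5+ML^3$, except with probability $e^{-2ML}$.

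Next, round the contribution of each $(x,a)$ to $X$ up to an integer. This adds at most $NA$. For the fixed journal, a branching program can compute the rounded total while reading the bits once in order. It only needs a running total and the at most $2M$ relevant levels of the current pair $(x,a)$, so its width is $2^{O(ML)}$. By Fact 5.2, the bound fails under the generator with probability at most $2e^{-2ML}$.

Finally, there are at most $(NKL^2(A+1)+1)^{2M}\le e^{ML}$ journals. A union bound completes the proof. ∎

*Proof of Theorem 5.1.* Assume $\mathcal E$ and the event of Lemma 5.6. Together they have probability at least $1-\delta$. We first bound $C_{\rm tot}$.

By Lemmas 5.5 and 5.6, the regular sweeps have total charge
$$\lesssim Abm+BX\lesssim Abm+NABL^{10}.$$
The last step uses $M\le NAL^7$, which holds because $A\ge H$.

Now consider a sweep with step $g$, $n$ visits and total charge $C$. Since $|F|\le4$, the Cauchy–Schwarz inequality gives $C\le4\sqrt{LAn}\le gn/2+8LA/g$. Combining this with (3),
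$$C\le Ab+1+g_{\min}n+16LA/g .$$
Apply Lemma 4.6 to the early sweeps at each node. Every resulting pair has $e_i>\zeta$. By (4), the paired early sweeps therefore have total charge
$$\lesssim Abm+\lambda K+\frac{L\Phi}{\zeta b}\le Abm+\lambda K+\frac{\Phi}{HL^2},$$
where we used $L/(\zeta b)=\lambda H/\zeta$ and $\lambda\le(HL)^{-5}$.

Only $O(NL^2)$ sweeps remain, and each has charge at most $AB$. Also, $\lambda K$ and $\sqrt{KL}$ are both at most $NAB$. Lemma 4.5 thus gives
$$\mathrm{Reg}+\frac\Phi H\lesssim LAbm+NABL^{11}+\frac{\Phi}{HL}.$$
By (5) with $\theta=HL^2$, we have $LAbm\lesssim NABL^4+\Phi/(HL)$. Absorbing $\Phi/(HL)$ into the left side,
$$\mathrm{Reg}+\frac\Phi H\lesssim NABL^{11}\lesssim L^{12}\sqrt{NAK}.\tag{10}$$

To rule out overflow, use (5) again, this time with $\theta=HL^5$ and the bound on $\Phi$ from (10):
$$m\lesssim NHL^6+\frac{H\cdot NABL^{11}}{HL^5\cdot AB/H}=2NHL^6=\frac{2M}{L}.$$
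For large $C_0$ this gives $m\le M$. So the journal does not overflow, and (10) covers all $K$ episodes. Multiplying by $H$ gives the stated regret. ∎

## 6 Unknown Number of Episodes $K$

The usual doubling trick removes the knowledge of $K$.

**Theorem 6.1** (Restatement of Theorems 1.1 and 1.2). *Without knowing $K$, one can achieve each of the following with probability $1-\delta$:*

1. *regret $\widetilde O(\sqrt{H^4SAK})$ in $O(SH)$ words;*
2. *if $A\ge H$, regret $\widetilde O(\sqrt{H^3SAK}+SAH^8)$ in $\widetilde O(SH^2)$ bits.*

*Proof.* For $j=0,1,2,\dots$, run the algorithm of Theorem 4.1 or Theorem 5.1 afresh for $2^j$ episodes with failure probability $\delta/(2(j+1)^2)$, reusing the space. These probabilities sum to less than $\delta$.

Every run that starts within $K$ episodes has $2^j\le K$, so its logarithmic parameter is $O(L)$. The regret of each episode is nonnegative, so the bound for a run also holds for its prefixes. The square-root terms form a geometric series, and the additive term is incurred $O(\log 2K)$ times. ∎

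## 7 Conclusion

Exploration in a tabular MDP does not require a record of each action. A constant number of words per state and step gives regret that is optimal in $S$, $A$ and $K$ up to logarithmic factors. Keeping the history of these few numbers gives the optimal dependence on $H$ as well, for large $K$. We leave open whether the minimax rate is attainable in $\widetilde O(SH)$ bits. We have not tried to optimize the logarithmic factors or the additive term $SAH^8$.

## Appendix A: Lower Bound on Space

Here rewards have their original scale. The learner may know the episode number, read an unlimited random string, and use unlimited space within an episode. We count only the bits that it carries between episodes.

**Theorem A.1.** *Let $A\ge2$. If an algorithm carries at most $w$ bits between episodes and has expected regret at most $HK/4$ on every MDP, then $w\ge\frac18SH\log_2A$.*

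*Proof.* Draw an independent uniform action $a^*_x$ for every node $x$. The reward at $x$ is $1$ for $a^*_x$ and $0$ for every other action. Every state, including the initial one, is uniform and independent of the past. The optimal value is $H$. Averaging over $a^*$, some episode has expected reward at least $3H/4$.

Let $Y$ be the memory at the start of that episode. Let $\rho$ consist of the learner's random string and the episode's states $s_1,\dots,s_H$. Then $\rho$ is independent of $a^*$.

For $x=(s,h)$, let $\hat a_x$ be the action that the learner would take at step $h$ after seeing the states $s_1,\dots,s_{h-1},s$. It is a function of $Y$, $\rho$, and the entries of $a^*$ in layers before $h$. Since $s_h$ is uniform and independent of the past, the average over nodes of $\Pr[\hat a_x\ne a^*_x]$ is at most $1/4$.

Write $\mathrm{Ent}$ for entropy in bits and $h_2$ for binary entropy. Apply the chain rule layer by layer, followed by Fano's inequality and concavity:
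$$N\log_2A=\mathrm{Ent}(a^*\mid\rho)\le w+\sum_x\mathrm{Ent}(a_x^*\mid\hat a_x)\le w+N\Big(h_2(\tfrac14)+\tfrac14\log_2(A-1)\Big).$$
Since $h_2(1/4)<0.82$, the last bracket is at most $\frac78\log_2A$ for every integer $A\ge2$. ∎
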